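\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\BB}[2]{\mathcal{B}_{#1}^{\,#2}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{The Cycle Filtration\\[2pt]
{\large and the number of Vassiliev invariants}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We filter the spaces $\BB{m}{u}$ of connected uni-trivalent graphs by the
number and total length of disjoint cycles, and span the filtration quotients
by coloured forests. Counting these forests gives
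$\dim\BB{m}{u}\le \frac{m!}{u!}(\log n)^{-(3/2-o(1))n}$ as $n=m-u\to\infty$.
It follows that there are at most $m!/(\log m)^{(3/2-o(1))m}$ linearly
independent Vassiliev knot invariants of degree at most $m$. The best earlier
bound, due to Stoimenow and Zagier, gains only an exponential factor over $m!$.
\end{abstract}

\setcounter{section}{-1}
\section{Definitions and former results}

Graphs are finite and may have loops and multiple edges, so cycles of length
$1$ and $2$ are allowed. ``Disjoint'' means vertex-disjoint. Logarithms are
natural.

A \emph{diagram of degree $m$} is a connected graph with $2m$ vertices of
valency $1$ or $3$, with a cyclic order of the half-edges at each trivalent
vertex. An edge ending in a univalent vertex is a \emph{leg}. If an edge $e$
joins two different trivalent vertices of a graph, the four other half-edges at
its ends can be split into two pairs in three ways. One of these gives the
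original graph. The other two give the \emph{flips} of the graph at $e$.

\begin{definition}
$\BB{m}{u}$ is the $\Q$-vector space generated by the diagrams of degree $m$
with $u$ univalent vertices, modulo the usual two relations:
\begin{itemize}
\item[(AS)] reversing the cyclic order at one vertex changes the sign;
\item[(IHX)] a diagram is a signed sum of its two flips at an edge.
\end{itemize}
\end{definition}

\noindent
The signs in (IHX) will play no role. Throughout the paper we put
\[ n:=m-u , \]
so that the diagrams of $\BB{m}{u}$ have cyclomatic number $n+1$. Let $\V_m$ be
the space of rational Vassiliev knot invariants of degree at most $m$. The only
result that we use without proof is the following.

\setcounter{theorem}{-1}
\begin{theorem}[Kontsevich \cite{Ko}, Bar-Natan \cite{BN}]\label{thm0}
The graded algebra $\bigoplus_m\V_m/\V_{m-1}$ is a polynomial algebra. It has no
generator of degree $1$, and $\sum_{u\ge1}\dim\BB{m}{u}$ generators of degree
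$m$ for each $m\ge2$.
\end{theorem}

\noindent
The dimension of $\V_m/\V_{m-1}$ has been bounded for large $m$ as follows
(see \cite[\S14.5]{CDM}).
\begin{center}
\begin{tabular}{l|l}
Chmutov and Duzhin \cite{CD} & $(m-1)!$\\
Ng \cite{Ng} & $(m-2)!/2$\\
Stoimenow \cite{St} & $m!/1.1^m$\\
Bollob\'as and Riordan \cite{BR} & $m!/(2\log 2+o(1))^m$\\
Zagier \cite{Za}, using \cite{St} & $O\big(m!\,\sqrt m\,(6/\pi^2)^m\big)$
\end{tabular}
\end{center}
We know of no improvement on the last line. For $u=0$, Kneissler's barrel graphs
form a spanning set of $\BB{m}{0}$ of size at most $m!$ (see \cite{Kn1} and
\cite[Proposition 3.1]{Wi}). In the other direction, Dasbach \cite{Da} showed
that the number of generators in Theorem \ref{thm0} grows faster than
$\ee^{c\sqrt m}$ for each $c<\pi\sqrt{2/3}$.

Our starting point is Kneissler's ladder filtration \cite{Kn3}, which is defined
on a quotient of $\BB{m}{u}$. Theorem 1 of that paper spans the filtration
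quotients by graphs in which squares have become tetravalent vertices with
unordered edges, and in which many cycles of length at most $5$ are forbidden.
Its Theorem 2 bounds $\dim\BB{m}{u}$, provided that one has bounds for the
dimensions of these quotients. Such bounds were computed there for $m\le12$ and
$2\le u\le6$, and for $m\le14$ and $u=2$.

\section{Introduction}

A typical large trivalent graph has very few squares, so the ladder filtration
says little about most diagrams. But every such graph has many disjoint cycles,
and the edges leaving a cycle of any length can be permuted modulo diagrams in
which that cycle is shorter. We apply this to a largest family of disjoint
cycles all at once.

Each of the $r$ cycles then becomes a vertex with unordered edges, and what is
left of the graph is a forest. Up to a factor exponential in $n$, at most
$r^n/r!$ generators remain. This number is largest for $r$ near $n/\log n$,
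which already saves a factor of about $(\log n)^n$ over $n!$. Moreover, a
suitable permutation of the edges often creates more than $r$ disjoint cycles,
and then the generator can be discarded. This saves a further factor of about
$(\log n)^{n/2}$.

Several ingredients are known. Symmetrizing along a cycle is the mechanism of
the diagrammatic Poincar\'e--Birkhoff--Witt theorem \cite{BN}, and reductions
along short cycles occur in \cite{GN} and \cite{Kn3}. Turning trees into combs
is standard. Lemma \ref{legs} is a form of the description of legs as
polynomials on the skeleton, for which see \cite{MO} and \cite[\S3.1]{Ku}.
Lemma \ref{container} uses the method of Kleitman and Winston \cite{KW,Sa},
which was applied to graphs without short even cycles in \cite{KKS}.

\subsection{The cycle filtration}

Fix $m$ and $u$ with $n\ge1$. A \emph{skeleton} is a connected trivalent graph
with $2n$ vertices. For a skeleton $\Gamma$, let $V(\Gamma)\subset\BB{m}{u}$ be
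spanned by the diagrams obtained by attaching $u$ legs at distinct interior
points of edges of $\Gamma$, with any cyclic orders. These subspaces together
span $\BB{m}{u}$ (Lemma \ref{legs}).

\begin{definition}
The \emph{type} of a skeleton is the pair $(r,k)$, where $r$ is the largest
number of disjoint cycles in it and $k$ is the smallest total length of $r$
disjoint cycles. We order pairs by
\[ (r,k)\prec(r',k')\quad:\Longleftrightarrow\quad
   r<r',\ \text{ or }\ r=r'\text{ and }k>k' . \]
For $1\le r\le k\le 2n$, let $\F_{r,k}$ be the sum of the $V(\Gamma)$ with
$\Gamma$ of type $\succeq(r,k)$, and let $\F^+_{r,k}$ be the sum of those of
type $\succ(r,k)$. Put $\G_{r,k}\BB{m}{u}:=\F_{r,k}/\F^+_{r,k}$.
\end{definition}

\noindent
This is a finite decreasing filtration, so
$\dim\BB{m}{u}=\sum_{r,k}\dim\G_{r,k}\BB{m}{u}$.

\subsection{Coloured forests}

\begin{definition}
Take a forest with $2n$ vertices of valency $1$ or $3$, whose $k$ leaves are
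partitioned into $r$ non-empty classes called \emph{colours}. A \emph{closure}
of it is obtained by choosing a cyclic order on each colour and joining
consecutive leaves by new edges. (A colour with one leaf gets a loop, a colour
with two leaves a double edge.) Either all closures are connected or none is. In
the first case we speak of a \emph{coloured forest of type $(r,k)$}. It is
\emph{saturated} if none of its closures has more than $r$ disjoint cycles.
\end{definition}

\noindent
A closure is a skeleton of type $\succeq(r,k)$. Suppose that the forest has $t$
components, with $s_1+1,\dots,s_t+1$ leaves. The $i$-th component then has
$2s_i$ vertices, so
\begin{equation}\label{euler}
 s_1+\dots+s_t=n,\qquad k=n+t .
\end{equation}

A \emph{comb} with leaves $p_0,\dots,p_s$ ($s\ge1$) is a path
$p_0,v_1,\dots,v_{s-1},p_s$ together with an edge $v_ip_i$ for each $0<i<s$. We
call $p_0$ its \emph{initial leaf}.

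\begin{definition}\label{standard}
A coloured forest is \emph{standard} if its colours can be numbered $1,\dots,r$,
and its components written as an ordered list of combs, in such a way that:
\begin{itemize}
\item[(i)] the colours $\rho_1,\dots,\rho_t$ of the initial leaves satisfy
$1=\rho_1\le\dots\le\rho_t$;
\item[(ii)] if $w_0=1$ and $w_1,\dots,w_n$ are the colours of the non-initial
leaves, read in order comb after comb, then all of $1,\dots,r$ occur in
$w_0w_1\dots w_n$, and their first occurrences are in increasing order.
\end{itemize}
We fix one such presentation for each standard forest. Let $N(n)$ be the number
of isomorphism classes of saturated standard forests with $2n$ vertices.
\end{definition}

\section{Results}

For large $n$ we abbreviate $\lambda:=\log n/\log\log n$.

\begin{theorem}\label{thm1}
Let $n=m-u\ge1$.
\begin{itemize}
\item[\rm(a)] Let $F$ be a coloured forest of type $(r,k)$ with closure
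$\Gamma$. The image $W(F)$ of $V(\Gamma)$ in $\G_{r,k}\BB{m}{u}$ depends only on
$F$ and has dimension at most $\binom mu$. The space $\G_{r,k}\BB{m}{u}$ is the
sum of the $W(F)$ over the saturated standard forests of type $(r,k)$. In
particular,
\[ \dim\BB{m}{u}\le\binom mu N(n). \]
\item[\rm(b)] For each $\eps>0$ there is an $n_0$ such that
$\G_{r,k}\BB{m}{u}=0$ whenever $n\ge n_0$ and $r\le(\frac14-\eps)\,n/\lambda$.
\end{itemize}
\end{theorem}

\noindent
By (b), $\BB{m}{u}$ is spanned by diagrams whose skeleton has a cycle of length
at most $(8+o(1))\log n/\log\log n$. This is an effect of the relations, since
there are skeletons with girth of order $\log n$.

\subsection{Upper bounds for $\dim\BB{m}{u}$}

Let $S(a,r)$ be the number of partitions of an $a$-element set into $r$
non-empty blocks. The next theorem is our main result. Unlike Theorem 2 of
\cite{Kn3}, it needs no information on the filtration quotients as input.

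\begin{theorem}\label{thm2}
\begin{itemize}
\item[\rm(a)] For all $m,u$ with $n=m-u\ge1$,
\[ \dim\BB{m}{u}\;\le\;\binom mu\,2^{n-1}\sum_{r=1}^{n+1}
   \binom{n+r-2}{r-1}\,S(n+1,r). \]
\item[\rm(b)] For each $\eps>0$ there is an $n_0$ such that, for all $m,u$ with
$n=m-u\ge n_0$,
\[ \dim\BB{m}{u}\;\le\;\frac{m!}{u!\;(\log n)^{(3/2-\eps)n}} . \]
\end{itemize}
\end{theorem}

\noindent
The quotients of the ladder filtration are subquotients of $\BB{m}{u}$, so they
obey the same bounds. Vogel's algebra $\Lambda$ is isomorphic to
$\bigoplus_m\BB{m}{0}$ up to a shift of degree \cite{Vo}, and is therefore
covered by the case $u=0$.

\subsection{Vassiliev invariants}

\begin{theorem}\label{thm3}
For each $\eps>0$ and all sufficiently large $m$,
\[ \dim\V_m\;\le\;\frac{m!}{(\log m)^{(3/2-\eps)m}} . \]
In particular, $\dim\V_m=o(c^m\,m!)$ for every $c>0$.
\end{theorem}

\begin{remark}
The gain over Zagier's bound is a factor $(\log m)^{(3/2-o(1))m}$. It is an
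asymptotic gain, and our bounds give nothing new in the degrees where dimensions
have been computed. They are also still of the form $m^{m-o(m)}$. The conjecture
of \cite{Kn3} that $\dim\BB{m}{u}$ grows at most quadratically for fixed $u$ is
not settled here, and neither is the existence of an exponential bound.
\end{remark}

\section{Proof of Theorem \ref{thm1}}

\subsection{Legs}

The relations (AS) and (IHX) enter the proof of Theorem \ref{thm1} only through
the following lemma.

\begin{lemma}\label{legs}
\begin{itemize}
\item[\rm(a)] The subspaces $V(\Gamma)$ span $\BB{m}{u}$.
\item[\rm(b)] $\dim V(\Gamma)\le\binom mu$.
\item[\rm(c)] If $\Gamma',\Gamma''$ are the flips of $\Gamma$ at an edge $e$
that is not a loop, then $V(\Gamma)\subset V(\Gamma')+V(\Gamma'')$.
\end{itemize}
\end{lemma}

\begin{proof}
A diagram of cyclomatic number $n+1\ge2$ is a subdivided skeleton with trees
attached. If one of these trees is more than a single leg, then two legs meet at
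a vertex and the diagram vanishes by (AS). This proves (a).

Choose a rooted spanning tree $T$ of $\Gamma$. Suppose that an edge $f$ of $T$
carries legs. Let $v$ be the end of $f$ farther from the root, and take the leg
on $f$ nearest to $v$. Applying (IHX) to the edge between the foot of this leg
and $v$ gives two diagrams, in which the leg has moved to one of the other two
half-edges at $v$. Each of these half-edges belongs either to an edge outside
$T$ or to an edge of $T$ farther from the root. Repeating this step, we find
that $V(\Gamma)$ is spanned by diagrams with no leg on $T$.

Such a diagram is determined up to sign by the numbers of legs on the $n+1$
edges outside $T$. There are $\binom{n+u}{u}=\binom mu$ possibilities, which
proves (b). For (c), choose $T$ to contain $e$ and apply (IHX) at $e$.
\end{proof}

\subsection{Permuting the leaves of a colour}

\begin{lemma}\label{permute}
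All closures $\Gamma$ of a coloured forest $F$ of type $(r,k)$ give the same
image of $V(\Gamma)$ in $\G_{r,k}\BB{m}{u}$.
\end{lemma}

\begin{proof}
It suffices to treat a transposition of two consecutive leaves $v,w$ in the
cyclic order of one colour. We may assume that this colour has at least four
leaves, since otherwise the closure does not change. Consider the two flips of
$\Gamma$ at the new edge $vw$.

One flip exchanges the half-edges of $F$ at $v$ and $w$. It is the closure
$\Gamma'$ for the transposed order. The other flip, $\Gamma''$, brings the two
neighbouring edges of the cycle together at one end of $vw$. This shortens the
cycle by one and leaves the other $r-1$ cycles intact. Thus $\Gamma''$ has $r$
disjoint cycles of total length $k-1$, and $V(\Gamma'')\subset\F^+_{r,k}$.
Lemma \ref{legs}(c) gives $V(\Gamma)\subset V(\Gamma')+\F^+_{r,k}$, and the
reverse inclusion follows by symmetry.
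\end{proof}

\noindent
So $W(F)$ is well defined, and $\dim W(F)\le\binom mu$. If $F$ is not saturated,
it has a closure of type $\succ(r,k)$, and hence $W(F)=0$.

Let $\Gamma$ be a skeleton of type $(r,k)$, and delete the edges of $r$ disjoint
cycles of total length $k$. The vertices of these cycles become univalent. A
cycle in the remaining graph would therefore be disjoint from all $r$ of them,
which is impossible. So the remaining graph is a forest. Colouring its leaves by
the cycles they came from exhibits $\Gamma$ as a closure of a coloured forest of
type $(r,k)$. Hence the spaces $W(F)$ span $\G_{r,k}\BB{m}{u}$.

\subsection{Combing}

Let $F',F''$ be the flips of $F$ at an edge between two trivalent vertices. They
are coloured forests of the same type, and their components have the same sets
of leaves as those of $F$. By Lemma \ref{legs}(c), $W(F)\subset W(F')+W(F'')$.

Choose two leaves $p,q$ of one component. If the path from $p$ to $q$ misses a
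trivalent vertex of that component, then some edge joins a vertex of the path to
a trivalent vertex off the path. Both flips at this edge lengthen the path by
one. Repeating this, we see that $W(F)$ lies in a sum of spaces $W(\tilde F)$,
where in $\tilde F$ this component is a comb with initial leaf $p$ and the other
components are unchanged. We call this \emph{combing the component from $p$}.

Now give the number $1$ to any colour and repeat the following step. Among the
leaves of untreated components whose colour already has a number, choose a leaf
$p$ for which this number is smallest. Comb its component from $p$, and continue
with each resulting term separately. Append the comb to the list of treated
components, and give the next free numbers to its unnumbered colours, in the
order of their first appearance along $p_1,\dots,p_s$.

Since the closures are connected, every component is eventually treated.
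Condition (ii) of Definition \ref{standard} holds by construction. Condition (i)
holds because new colours receive larger numbers than all earlier ones. So
$W(F)$ lies in a sum of spaces belonging to standard forests of type $(r,k)$.
Discarding those which are not saturated proves part (a).

\subsection{The link graph}\label{link}

Let $F$ be a standard forest with $r$ colours. Divide the leaves $p_0,\dots,p_s$
of each comb into \emph{blocks}
\[ (p_0,p_1),\ (p_2,p_3),\ \dots, \]
where the last block is the single leaf $p_s$ if $s$ is even. The \emph{link
graph} $Y(F)$ has vertex set $\{1,\dots,r\}$. For each block with two leaves it
has one edge, joining the colours of these leaves. By \eqref{euler}, its number
of edges $E=\sum_i\lceil s_i/2\rceil$ satisfies
\begin{equation}\label{edges}
 n/2\le E\le n .
\end{equation}

\begin{lemma}\label{repack}
If $F$ is saturated, then $Y(F)$ has at most $r$ edge-disjoint cycles.
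\end{lemma}

\begin{proof}
The path in a comb from $p_{2j}$ to $p_{2j+1}$ contains, besides its ends, only
those of $v_{2j},v_{2j+1}$ which exist. So the edges of $Y(F)$ correspond to
disjoint paths in $F$, and the half-edges at a vertex $i$ correspond to
different leaves of colour $i$.

Take a family of edge-disjoint cycles in $Y(F)$. Each passage of one of them
through $i$ picks out two leaves of colour $i$, and these pairs of leaves are
disjoint. Choose the cyclic orders so that the two leaves of each pair are
consecutive. In the resulting closure, every cycle of the family lifts to a
cycle made of the paths above and one new edge for each passage. The lifts are
disjoint, so there are at most $r$ of them.
\end{proof}

\noindent
For the rest of the paper, $n$ is large and
\[ d:=\Big\lfloor\frac{\lambda}{\log\log n}\Big\rfloor . \]
Then $d\to\infty$ and $\log d\sim\log\log n$. Also $dr=o(n)$, uniformly for
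$r\le n/\lambda$.

To prove (b), let $F$ be a saturated standard forest with $r\le n/\lambda$.
Consider a subgraph of $Y(F)$ with more than $dr$ edges. Repeatedly deleting
vertices of valency less than $d$ removes at most $dr$ edges, and leaves a
non-empty graph in which all valencies are at least $d$. If this graph has no
cycle of length at most $2j$, then the non-backtracking walks of length $j$ from
a fixed vertex have different ends, so $(d-1)^j\le n$. It therefore has a cycle
of length at most
\[ 2\Big(\frac{\log n}{\log(d-1)}+1\Big)=(2+o(1))\lambda . \]
We may thus remove cycles of at most this length from $Y(F)$ until at most $dr$
edges are left. By \eqref{edges}, this gives at least $(\frac14-o(1))n/\lambda$
edge-disjoint cycles. Lemma \ref{repack} now shows that
$r\ge(\frac14-o(1))n/\lambda$, and (b) follows from (a).\qed

\section{Proof of Theorem \ref{thm2}}

\subsection{Counting standard forests}

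A standard forest with $r$ colours is determined by the word $w_0\dots w_n$ and
the sequences $(s_i)$ and $(\rho_i)$. The words allowed by Definition
\ref{standard}(ii) correspond to the partitions of $\{0,\dots,n\}$ into $r$
blocks. So $r\le n+1$, and there are $S(n+1,r)$ such words. There are $2^{n-1}$
sequences of positive integers $s_1,\dots,s_t$ with sum $n$. For each of them,
there are $\binom{t+r-2}{r-1}\le\binom{n+r-2}{r-1}$ sequences
$1=\rho_1\le\dots\le\rho_t\le r$. The number of standard forests with $r$
colours is therefore at most
\begin{equation}\label{count}
 2^{n-1}\binom{n+r-2}{r-1}S(n+1,r)\;\le\;8^n\,\frac{r^{n+1}}{r!} .
\end{equation}
Together with Theorem \ref{thm1}(a), this proves part (a).

Since $n^n\le\ee^n\,n!$ and $\binom mu n!=m!/u!$, part (b) is a consequence of
Theorem \ref{thm1}(a) and the following estimate.

\begin{proposition}\label{main}
$N(n)\le n^n(\log n)^{-(3/2-o(1))n}$ as $n\to\infty$.
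\end{proposition}

\noindent
Fix $0<\eps<\frac12$ and put $r_0:=(\frac12-\eps)\,n/\lambda$. We count
separately the forests with more than $r_0$ colours and those with at most $r_0$
colours. All asymptotic statements below are for fixed $\eps$ and $n\to\infty$.

\subsection{Forests with many colours}

Since $r!\ge(r/\ee)^r$, the right side of \eqref{count} is at most
$8^n\ee^{n+1}r^{n+1-r}$. The function $(n+1-x)\log x$ has derivative
$(n+1)/x-1-\log x$. This is negative for $x\ge r_0$, because
$(n+1)/r_0=O(\lambda)=o(\log n)$ and $\log r_0\sim\log n$. Furthermore,
\[ \log r_0=\log n-(1+o(1))\log\log n,\qquad
   r_0\log r_0=\big(\tfrac12-\eps+o(1)\big)\,n\log\log n . \]
So the number of standard forests with more than $r_0$ colours is at most
\begin{equation}\label{many}
 (n+1)\,8^n\ee^{n+1}\,r_0^{\,n+1-r_0}\;=\;n^n(\log n)^{-(3/2-\eps+o(1))n}.
\end{equation}

\subsection{Graphs without short cycles}

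We shall see that a saturated forest with at most $r_0$ colours has a link graph
containing a large subgraph without short cycles. This subsection provides the
means to count such subgraphs. Put
\[ L:=(1+\eps)\lambda,\qquad \delta:=\eps/20,\qquad z:=\lceil\eps n/3\rceil, \]
and let $h$ be the largest even integer with $2h+2\le L$. Then
\begin{equation}\label{sizes}
 d^{\,h}=n^{(1+\eps)/2+o(1)},\qquad 2^h=n^{o(1)} .
\end{equation}

\begin{definition}
A \emph{frame} is a graph $X$ on a non-empty set $U$ of at most $n$ vertices
which has at most $d|U|$ edges, no vertex of valency less than $d$, and no cycle
of length at most $L$. Two different pairs $(a,b),(x,y)\in U^2$ \emph{clash} if
$\operatorname{dist}_X(a,x)\le h$ and $\operatorname{dist}_X(b,y)\le h$.
\end{definition}

\begin{lemma}\label{walk}
The following holds for all frames, if $n$ is large. Every set $M\subset U^2$
with $|M|\ge n^{2-\delta}$ contains a pair which clashes with at least
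$n^{1+\delta}$ pairs of $M$.
\end{lemma}

\begin{proof}
Let $\pi$ be the probability measure on $U$ proportional to the valency. Every
vertex has measure at least $d/(2d|U|)\ge1/(2n)$, so
\[ \nu:=(\pi\times\pi)(M)\ge n^{-\delta}/4 . \]
Let $P$ be the transition operator of two independent simple random walks on
$X$. It is self-adjoint on $L^2(U^2,\pi\times\pi)$ and fixes the constants. As
$h$ is even,
\[ \langle 1_M,P^h1_M\rangle=\|P^{h/2}1_M\|^2
   \ge\langle P^{h/2}1_M,1\rangle^2=\nu^2 . \]
Hence there is a pair $(a,b)\in M$ such that the two walks started at $a$ and
$b$ are in $M$ after $h$ steps with probability at least $\nu$.

Consider the walk from $a$. The ball of radius $h$ about $a$ is a tree, since
$X$ has no cycle of length at most $2h+1$. Each step therefore goes either
towards $a$ or away from it. Given the past, any prescribed edge is used next
with probability at most $1/d$, and at most one edge leads towards $a$. Put
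$\theta:=\eps/8$. Taking a union bound over the at most $2^h$ subsets of the $h$
steps, we obtain two estimates.
\begin{itemize}
\item With probability at least $1-2^hd^{-\theta h}$, fewer than $\theta h$
steps go towards $a$. The walk then ends at distance more than $(1-2\theta)h$
from $a$.
\item The walk ends at a given vertex at distance $j$ from $a$ with probability
at most $2^hd^{-j}$, because it must cross the $j$ edges of the path to that
vertex in order.
\end{itemize}
The same holds for $b$. Let $\Delta$ be the number of $(x,y)\in M$ for which
both $\operatorname{dist}_X(a,x)$ and $\operatorname{dist}_X(b,y)$ lie in the
interval $((1-2\theta)h,\,h]$. All these pairs clash with $(a,b)$, and
\[ \nu\le 2^{h+1}d^{-\theta h}+\Delta\cdot4^h\,d^{-2(1-2\theta)h} . \]
By \eqref{sizes}, the first term on the right is at most $n^{-\eps/16+o(1)}$,
which is $o(\nu)$. It follows that
\[ \Delta\ge n^{(1+\eps)(1-\eps/4)-\delta-o(1)} . \]
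Since $\eps<\frac12$, we have $(1+\eps)(1-\eps/4)-\delta>1+\eps/2$. So
$\Delta\ge n^{1+\delta}$ for large $n$.
\end{proof}

\begin{lemma}\label{container}
If $n$ is large, then for every frame there are at most
$\ee^{2n}n^{(1-\delta)z}$ sets $Z\subset U^2$ of size $z$ in which no two pairs
clash.
\end{lemma}

\begin{proof}
Fix a linear order on $U^2$. Given $Z$, start with $M=U^2$ and $Q=\emptyset$,
and repeat the following step as long as $|M|\ge n^{2-\delta}$. Let $v$ be the
first pair of $M$ which clashes with at least $n^{1+\delta}$ pairs of $M$. It
exists by Lemma \ref{walk}. If $v\notin Z$, remove $v$ from $M$. If $v\in Z$,
put $v$ into $Q$, and remove from $M$ both $v$ and all pairs clashing with it.

An element of $Z$ leaves $M$ only by entering $Q$. So at the end we have
$Z\setminus Q\subset M$ and $|M|<n^{2-\delta}$. Each element of $Q$ accounts for
at least $n^{1+\delta}$ removals, whence $|Q|\le n^{1-\delta}$. There are thus
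at most $(n^2+1)^{n^{1-\delta}}=\ee^{o(n)}$ possibilities for $Q$.

The final set $Q$ determines the whole run, because a pair examined during the
run lies in $Z$ exactly when it lies in that set. In particular it determines
the final $M$. Given $Q$, the number of choices for $Z\setminus Q$ is at most
\[ \Big(\frac{\ee\,n^{2-\delta}}{z}\Big)^{z}
   =\Big(\frac{\ee\,n}{z}\Big)^{z}n^{(1-\delta)z}
   \le\ee^n\,n^{(1-\delta)z}. \qedhere \]
\end{proof}

\subsection{Forests with few colours}

We need two rough counts.

\begin{lemma}\label{rough}
Let $r\le n$.
\begin{itemize}
\item[\rm(a)] For $j\le n$, there are at most $4^nn^j$ graphs on $\{1,\dots,r\}$
with $j$ edges.
\item[\rm(b)] A given graph on $\{1,\dots,r\}$ with $E$ edges is the link graph
of at most $16^nn^{n-E}$ standard forests.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Orient the edges and list them in order of their first endpoints. There are
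at most $\binom{r+j-1}{j}\le4^n$ choices for the first endpoints and at most
$n^j$ for the second ones.

(b) Use the blocks of Section \ref{link}. There are $E$ blocks with two leaves,
and their colours are given by the link graph. Let $\sigma$ be the number of
blocks with one leaf. A comb with $s+1$ leaves has at most $s$ blocks, so
$E+\sigma\le n$. By \eqref{euler}, $t=2E+\sigma-n$. Hence exactly
$E+\sigma-t=n-E$ blocks are not the last block of their comb.

The forest can be reconstructed from the following data:
\begin{itemize}
\item the multiset of colours of the one-leaf blocks
(at most $\binom{n+r}{r}\le4^n$ choices);
\item the order of the leaves in each two-leaf block (at most $2^n$ choices);
\item the set of blocks which are not last in their comb
(at most $2^n$ choices);
\item the successor of each such block (at most $n^{n-E}$ choices).\qedhere
\end{itemize}
\end{proof}

\noindent
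Now let $F$ be a saturated standard forest with $r\le r_0$ colours, and let
$Y=Y(F)$ have $E$ edges. Remove the edges of cycles of length at most $L$ from
$Y$, one cycle at a time, for as long as possible. By Lemma \ref{repack}, this
happens at most $r$ times. The number of edges removed is therefore at most
\[ r_0L=(\tfrac12-\eps)(1+\eps)\,n\le(1-\eps)\,n/2 . \]
By \eqref{edges}, at least $\eps n/2$ edges remain.

Next, repeatedly delete vertices of valency less than $d$. This costs at most
$dr=o(n)$ edges. We are left with a subgraph $Y'$, on a vertex set $U$, which
has at least $(\eps/2-o(1))n$ edges, all valencies at least $d$, and no cycle of
length at most $L$. In particular $Y'$ has no loops or multiple edges.

Choose $d$ edges of $Y'$ at each vertex of $U$. Together they form a frame $X$
on $U$, with $j\le dr=o(n)$ edges. For large $n$, there are at least $z$ edges
of $Y'$ outside $X$. Choose $z$ of them and orient them, obtaining a set
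$Z\subset U^2$.

No two pairs of $Z$ clash. Indeed, suppose that $(a,b)$ and $(x,y)$ did. Go from
$b$ to $y$ in $X$, then along the edge $yx$, then from $x$ to $a$ in $X$. This
is a walk of length at most $2h+1$ which avoids the edge $ab$. So $Y'$ would
have a cycle of length at most $2h+2\le L$.

For given $r$, $E$ and $j$, we now choose in turn $X$ (which determines $U$),
the set $Z$, the other $E-j-z$ edges of $Y$, and the forest $F$. By Lemmas
\ref{container} and \ref{rough}, the number of possibilities is at most
\[ 4^nn^j\cdot\ee^{2n}n^{(1-\delta)z}\cdot4^nn^{E-j-z}\cdot16^nn^{n-E}
   \;=\;(256\,\ee^2)^n\,n^{n-\delta z} . \]
There are at most $n^3$ triples $(r,E,j)$, and $\delta z\ge\eps^2n/60$. So for
large $n$, at most $n^{(1-\eps^2/100)n}$ saturated standard forests have at most
$r_0$ colours.

This is negligible compared with \eqref{many}. Hence
$N(n)\le n^n(\log n)^{-(3/2-\eps+o(1))n}$. As $\eps$ can be taken arbitrarily
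small, Proposition \ref{main} and Theorem \ref{thm2} follow.\qed

\section{Proof of Theorem \ref{thm3}}

We may assume that $\eps<1$. Put $x_m:=m/(\log m)^{3/2-\eps/2}$. By Proposition
\ref{main}, $N(n)\le x_n^{\,n}$ for all large $n$. The sequence $x_m$ is
eventually increasing and tends to infinity. So if $m$ is large, then
\[ N(n)\le x_m^{\,n}\qquad\text{for all }1\le n\le m . \]

Let $2\le j\le m$. A diagram of degree $j$ has at most $j+1$ univalent vertices.
If it has $j+1$, it is a tree in which two legs meet, so it vanishes. If it has
$j$ and no two legs meet, it is a single cycle with $j$ legs, so
$\dim\BB{j}{j}\le1$. For $u<j$ we use Theorem \ref{thm1}(a). Altogether,
\[ \sum_{u\ge1}\dim\BB{j}{u}\;\le\;\sum_{u=1}^{j}\binom ju x_m^{\,j-u}
   \;\le\;(1+x_m)^j . \]

By Theorem \ref{thm0}, $\V_i/\V_{i-1}$ has a basis of monomials in the
generators. There are at most $2^i$ ways to write $i$ as an ordered sum of
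positive integers. For $i\le m$, each of them accounts for at most $(1+x_m)^i$
monomials. Summing over $0\le i\le m$ and using $m^m\le\ee^m\,m!$, we get
\[ \dim\V_m\;\le\;(m+1)(2+2x_m)^m\;\le\;\frac{m!}{(\log m)^{(3/2-\eps)m}} \]
for all sufficiently large $m$.\qed

\end{document}
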